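\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Local Asymptotics of $P$-Splines with Any Number of Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the pointwise bias, variance and limiting distribution of the $P$-spline estimator with B-splines of degree $p$ and a difference penalty of order $m$. No relation between the number of knots $K$ and the penalty is imposed: it is enough that the effective bandwidth $b$ satisfies $b\to0$ and $nb\to\infty$. The design may be non-uniform or random, and the point of estimation may lie anywhere in the closed design interval. We deduce that the classical, knot-free limit law holds if and only if $Kh\to\infty$ and $K^{p+1}/\sqrt{nh}\to\infty$, where $h$ is the bandwidth induced by the penalty. The same criterion governs interior and boundary points. For cubic splines with a second order penalty at the optimal bandwidth it reads $K\gg n^{1/9}$, where earlier results needed $K\gg n^{1/3}$. The proofs rest on an exponential bound for the discrete Green's function that is uniform in both tuning parameters.
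\end{abstract}

\section{Introduction}

Suppose that $y_i=f(t_i)+\epsilon_i$, $i=1,\dots,n$, with design points $t_i\in[0,1]$ and independent centred errors. We study the local behaviour of the $P$-spline estimator of $f$ (Eilers and Marx, 1996), with $K$ knot intervals, degree $p\ge0$ and penalty order $m\ge1$. In particular we determine how large $K$ must be for the knots to disappear from the limit law.

Li and Ruppert (2008) showed for $p\le1$ and $m\le2$ that a $P$-spline with many knots behaves like a kernel estimator. Wang, Shen and Ruppert (2009) treated general $p$ and $m$ through the Green's function of a differential equation; see also Wang, Shen and Ruppert (2011). For an equispaced design, $p=m$ and the optimal penalty, they obtain a normal limit when $K\sim n^\gamma$ with $\gamma>(2m-1)/(4m+1)$. For $p\ne m$ their limit involves a correction of order $1/K$. Xiao, Li, Apanasovich and Ruppert (2012) need no correction, and require $\gamma>(m+1)/(4m+1)$ in the interior and $\gamma>(m+1)/(2m+1)$ at the boundary.

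Other work allows fewer knots. Claeskens, Krivobokova and Opsomer (2009) identified two regimes, resembling regression splines and smoothing splines. Xiao (2019) derived $L_2$ and $L_\infty$ rates and local bias and variance in both regimes, assuming for fixed designs that the empirical distribution function is within $o(1/K)$ of its limit. Huang and Su (2021) give rates in a wider class of models. Closest to the present paper is Schwarz and Krivobokova (2016). For the integrated derivative penalty with $p=2m-1$ and an equispaced design, they found the interior bias and variance across both regimes. They indicate a formula for other designs and leave the boundary behaviour open. We know of no earlier necessary and sufficient condition on $K$ for $P$-splines.

Let $\delta=1/K$, let $N$ be the cardinal B-spline of degree $p$ on $[0,p+1]$, and put $B_k(t)=N(Kt-k)$. The estimator $\hat f$ minimizes
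\begin{equation}\label{crit}
\sum_{i=1}^n\{y_i-u(t_i)\}^2+\lambda\sum_{k=-p}^{K-1-m}(\Delta^mu_k)^2
\qquad\text{over}\quad u=\sum_{k=-p}^{K-1}u_kB_k,
\end{equation}
where $\lambda\ge0$ and $\Delta u_k=u_{k+1}-u_k$. Write
\[
\alpha=\frac{\lambda}{nK^{2m-1}},\qquad h=\alpha^{1/(2m)},\qquad b=\max(h,\delta).
\]
We call $b$ the effective bandwidth. The design has a continuous positive limiting density $\rho$ on $[0,1]$.

The paper makes three contributions. (i) Theorem~\ref{thm:rep} represents $\hat f$ as a kernel estimator, uniformly on $[0,1]$ and for all $p,m,K,\lambda$. It extends the main theorem of Wang, Shen and Ruppert (2009) and reduces its remainder terms. (ii) Theorem~\ref{thm:clt} gives the limiting distribution whenever $b\to0$ and $nb\to\infty$. No logarithmic factor is lost for random designs, and $K$ may exceed $n$. (iii) Theorems~\ref{thm:int} and~\ref{thm:bdry} show that the classical interior and boundary limit laws hold if and only if
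\begin{equation}\label{star}
Kh\to\infty\qquad\text{and}\qquad K^{p+1}/\sqrt{nh}\to\infty .
\end{equation}
At the optimal bandwidths, $h\asymp n^{-1/(4m+1)}$ in the interior and $h\asymp n^{-1/(2m+1)}$ at the boundary, this means $K/n^\gamma\to\infty$ with, respectively,
\begin{equation}\label{expo}
\gamma=\frac{\max\{1,\,2m/(p+1)\}}{4m+1}\qquad\text{and}\qquad
\gamma=\frac{\max\{1,\,m/(p+1)\}}{2m+1}.
\end{equation}
For $p=3$ and $m=2$ the exponents $1/3$ and $3/5$ of Xiao et al.\ (2012) become $1/9$ and $1/5$, and these cannot be lowered. Throughout, the knots are equally spaced and $\lambda$ is nonrandom.

Section~\ref{sec:char} puts the estimator in variational form. Section~\ref{sec:green} bounds and compares the associated Green's functions. Section~\ref{sec:asy} contains the main asymptotic results, Section~\ref{sec:bdry} treats the boundary, and Section~\ref{sec:rand} completes the proofs for random designs.

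\section{Characterization of the estimator}\label{sec:char}

Constants $C,c>0$ may change from line to line. They may depend on $p$, $m$, $\rho$, and on $f$ and the error moments when these occur, but never on $n,K,\lambda$ or $t$. We assume that $b$ is small and write $\tau=\min(t,1-t)$. The \emph{cells} are the intervals $[j\delta,(j+1)\delta)$; the last cell of $[0,1]$ is closed, and splines are polynomials on each cell.

We identify a spline with its coefficient sequence and put $\partial=\Delta/\delta$. We use the following standard facts (de Boor, 2001). The B-splines are nonnegative and sum to one. The coefficients of $u^{(i)}$, $i\le p$, are the $\partial^iu_k$. The variation of $u$ is at most that of its coefficients. On a cell, both the maximum and the root mean square of $u$ are comparable to the largest absolute value of the $p+1$ coefficients active there.

For a measure $\nu$ define
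\[
a(u,v)=\int uv\,d\nu+\alpha P(u,v),\qquad P(u,v)=\delta\sum_k\partial^mu_k\,\partial^mv_k .
\]
The domain is $[0,1]$, or occasionally $[0,\infty)$ or $\R$ with square summable coefficients. The sum runs over all $k$ for which $u_k,\dots,u_{k+m}$ are active on the domain. The \emph{kernel} of $\nu$ at $t$ is the spline $g_t$ such that
\begin{equation}\label{ker}
a(g_t,v)=v(t)\qquad\text{for all splines }v .
\end{equation}
It is a discrete Green's function, and $g_t(s)=g_s(t)$. When $\nu$ is the empirical distribution $Q_n$ of the design, the normal equations of \eqref{crit} read $a(\hat f,v)=n^{-1}\sum v(t_i)y_i$. Hence
\begin{equation}\label{lin}
\hat f(t)=\frac1n\sum_{i=1}^ng_t(t_i)y_i .
\end{equation}
Our equivalent kernel $G_t$ is the kernel at $t$ of the constant density $d\nu=\rho(t)\,ds$ on $[0,1]$. It does not involve the design points. Taking $v=1$ in \eqref{ker} gives $\rho(t)\int_0^1G_t=1$.

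A \emph{term} of $a$ is either the integral over one cell or one summand of $\alpha P$. For an interval $U$ made of cells, $a_U$ and $P_U$ collect the terms that involve only coefficients active on $U$. Let $M=\lceil Kb\rceil+p+2m+1$. A \emph{block} is a union of between $M$ and $2M$ consecutive cells, so its length lies between $b$ and $Cb$. Each domain can be partitioned into blocks. For a block $J$ put
\[
\|u\|_J^2=\delta\sum_{k\text{ active on }J}u_k^2+\alpha P_J(u,u).
\]

\begin{lemma}\label{lem:loc}
Let $J$ be a block.
\begin{enumerate}
\item[(i)] $b^{2m}P_J(u,u)\le C\|u\|_J^2$, and $|\partial^iu_k|\le Cb^{-i-1/2}\|u\|_J$ for $0\le i<m$ whenever $u_k,\dots,u_{k+i}$ are active on $J$.
\item[(ii)] For a signed measure $\xi$, with $I$ ranging over intervals,
\[
\Big|\int_Juv\,d\xi\Big|\le Cb^{-1}\sup_{I\subset J}|\xi(I)|\;\|u\|_J\|v\|_J .
\]
\item[(iii)] There is a sequence $\chi$, equal to $0$ on and before the first $p+m+1$ indices active on $J$ and to $1$ on and after the last $p+m+1$, such that the spline $\chi u$ with coefficients $\chi_ku_k$ satisfies $\|\chi u\|_J\le C\|u\|_J$.
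\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $b=\delta$ this is immediate. If $b=h$, let $\tilde u$ be the spline of degree $m$ with the same coefficients. It lives on an interval of length comparable to $b$, where $\int\tilde u^2+b^{2m}\int(\tilde u^{(m)})^2\le\|u\|_J^2$. Sobolev's inequality gives $\sup|\tilde u^{(i)}|\le Cb^{-i-1/2}\|u\|_J$, and the $\partial^iu_k$ are the coefficients of $\tilde u^{(i)}$.

(ii) By (i), $\delta\sum(\partial^iu_k)^2\le Cb^{-2i}\|u\|_J^2$ on $J$ for $0\le i\le m$. So the maximum and the variation of $u$ on $J$ are at most $Cb^{-1/2}\|u\|_J$. Now integrate by parts.

(iii) There are at least $Kb$ steps between the two sets of indices. Sampling a smooth step function gives $\chi$ with $|\partial^i\chi|\le Cb^{-i}$ for $i\le m$. Apply the discrete Leibniz rule, the bound just noted, and $h\le b$.
\end{proof}

Let $Q$ be the distribution with density $\rho$ and $\omega$ the modulus of continuity of $\rho$. Put
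\[
d_J(\nu)=b^{-1}\sup_{I\subset J}|\nu(I)-Q(I)|,\qquad
d(\nu)=b^{-1}\sup_{|I|\le b}|\nu(I)-Q(I)|,\qquad \eta=d(\nu)+\omega(b).
\]
Call $J$ \emph{good} if $C_0^{-1}\|u\|_J^2\le a_J(u,u)\le C_0\|u\|_J^2$ for all $u$. By Lemma~\ref{lem:loc}(ii) we can fix $C_0$ and $d_0>0$ so that $J$ is good whenever $\nu$ has a density between $\min\rho$ and $\max\rho$, and whenever $d_J(\nu)\le d_0$. In particular every block is good if $d(\nu)$ is small.

\section{Green's functions}\label{sec:green}

\subsection{Exponential decay}

Exponential bounds are classical for spline projections (Douglas, Dupont and Wahlbin, 1975) and for smoothing splines (Nychka, 1995; Eggermont and LaRiccia, 2006). We need one that is uniform in $Kh$ and tolerates bad blocks. We obtain it by the hole-filling argument of elliptic regularity theory (Widman, 1971).

\begin{lemma}\label{lem:decay}
Let $J_0$ be good and let $F$ be a linear functional with $|F(v)|\le\|v\|_{J_0}$. Then $a(u,\cdot)=F$ has a solution, and every solution satisfies $a(u,u)\le C$. If $l$ disjoint good blocks lie between $J_0$ and an interval of cells $U$, then $a_U(u,u)\le Ce^{-cl}$.
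\end{lemma}

\begin{proof}
We have $|F(v)|\le Ca(v,v)^{1/2}$, which gives the first assertion. By symmetry let $U$ lie to the right of $J_0$. Let $J_1,\dots,J_l$ be the good blocks in order, and let $U_j$ consist of $J_j$ and all cells to its right.

Take $v=\chi u$, with the cutoff of Lemma~\ref{lem:loc}(iii) for $J_j$. Then $F(v)=0$. A term involves at most $\max(p,m)+1$ consecutive coefficients. So $v$ vanishes in every term outside $a_{U_j}$, and $v=u$ in every term of $a_{U_j}-a_{J_j}$. Therefore
\[
a_{U_j}(u,u)-a_{J_j}(u,u)=-a_{J_j}(u,\chi u)\le Ca_{J_j}(u,u).
\]
Let $S_j=\sum_{i=j}^la_{J_i}(u,u)$. A term belongs to at most two of the blocks, so $S_j\le2a_{U_j}(u,u)\le C(S_j-S_{j+1})$. Thus $S_{j+1}\le(1-1/C)S_j$. Finally $a_U(u,u)\le a_{U_l}(u,u)\le CS_l$ and $S_1\le C$.
\end{proof}

By Lemma~\ref{lem:loc}(i), the lemma applies to $F(v)=cb^{1/2}v(t)$. If all blocks are good, then for every block $J$ and all $s$,
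\begin{equation}\label{decay}
\|g_t\|_J\le Cb^{-1/2}e^{-c\dist(t,J)/b},\qquad |g_t(s)|\le Cb^{-1}e^{-c|t-s|/b}.
\end{equation}
The same bounds hold for $G_t$.

\subsection{Comparison of kernels}

\begin{lemma}\label{lem:comp}
Let $\nu$ be a finite measure on $[0,1]$ with $d(\nu)$ small. Then for all $J$, $s$ and $t$,
\[
\|g_t-G_t\|_J\le C\eta\, b^{-1/2}e^{-c\dist(t,J)/b},\qquad
|g_t(s)-G_t(s)|\le C\eta\, b^{-1}e^{-c|t-s|/b}.
\]
\end{lemma}

\begin{proof}
Choose $F$ with $|F(v)|\le\|v\|_J$ and $F(g_t-G_t)=\|g_t-G_t\|_J$, and let $a(u,\cdot)=F$. The equations defining $g_t$ and $G_t$ give
\[
F(g_t-G_t)=u(t)-a(u,G_t)=\int uG_t\,\{\rho(t)\,ds-d\nu\}.
\]
Partition $[0,1]$ into blocks $J'$. On $J'$ we have $|\rho-\rho(t)|\le C\omega(b)\{1+\dist(t,J')/b\}$. By Lemmas~\ref{lem:loc}(ii) and~\ref{lem:decay}, the contribution of $J'$ is at most
\[
C\eta\, b^{-1/2}\{1+\dist(t,J')/b\}\,e^{-c\dist(t,J')/b}\,e^{-c\dist(J,J')/b}.
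\]
Summing proves the first bound, and Lemma~\ref{lem:loc}(i) gives the second.
\end{proof}

\begin{lemma}\label{lem:window}
Consider two measures, possibly on different domains, that agree on an interval $W\ni t$ made of good blocks. Suppose that each endpoint of $W$ either is an endpoint of both domains or lies at distance at least $Rb$ from $t$. Then the difference $z$ of the two kernels at $t$ satisfies $a_W(z,z)\le Cb^{-1}e^{-cR}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:decay} we may assume that $R$ is large. At each endpoint of the second kind, use the cutoff of the outermost block of $W$, oriented to vanish towards the outside. Let $\chi$ be the product of these cutoffs. Then $\chi z$ is a test function for both kernels and vanishes in all terms outside $a_W$, so $a_W(z,\chi z)=0$. Hence $a_W(z,z)=a_W(z,z-\chi z)$. Only the outermost blocks $J$ just used contribute to the right side. Each contributes at most $Ca_J(z,z)$, which is at most $Cb^{-1}e^{-cR}$ by Lemma~\ref{lem:decay}.
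\end{proof}

If all blocks are good for both measures, Lemma~\ref{lem:window} and \eqref{decay} together give
\begin{equation}\label{window}
|z(s)|\le Cb^{-1}e^{-cR}e^{-c|t-s|/b},\qquad s\in W .
\end{equation}

\subsection{The equivalent kernels}

Away from the boundary, $G_t$ can be computed by Fourier series, as Schwarz and Krivobokova (2016) did for the derivative penalty. Let $Z(x,\theta)=\sum_kN(x-k)e^{\imath k\theta}$ and $A(\theta)=\int_0^1|Z(x,\theta)|^2dx>0$. For $\mu\ge0$ define
\begin{equation}\label{V}
V(x,\mu)=\frac1{2\pi}\int_{-\pi}^{\pi}
\frac{|Z(x,\theta)|^2A(\theta)}{[A(\theta)+\mu\{2\sin(\theta/2)\}^{2m}]^2}\,d\theta .
\end{equation}

\begin{prop}\label{prop:var}
Uniformly in $t\in[0,1]$, $\int_0^1G_t^2\asymp b^{-1}$ and
\[
\rho(t)^2\int_0^1G_t^2=K\,V\big(Kt,\alpha K^{2m}/\rho(t)\big)+O(b^{-1}e^{-c\tau/b}).
\]
The function $V(\cdot,\mu)$ has period one. On $[0,1)$ it is a polynomial of exact degree $2p$, with coefficients continuous in $\mu$.
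\end{prop}

\begin{proof}
The upper bound follows from \eqref{decay}. Since $\rho(t)\int G_t=1$, \eqref{decay} also shows that $\int_{|s-t|\le Cb}G_t\ge c$, and the Cauchy--Schwarz inequality gives the lower bound.

On $\R$, with constant density $\rho(t)$, the matrix of $a$ is Toeplitz. Its symbol is $\delta\rho(t)S(\theta)$, where $S=A+\mu\{2\sin(\theta/2)\}^{2m}$ and $\mu=\alpha K^{2m}/\rho(t)$. The kernel is therefore
\[
s\mapsto\frac K{2\pi\rho(t)}\int_{-\pi}^\pi\frac{Z(Kt,\theta)\overline{Z(Ks,\theta)}}{S(\theta)}\,d\theta .
\]
By Parseval's identity its squared $L_2$ norm is $KV(Kt,\mu)/\rho(t)^2$. Now use \eqref{window} with $W=[0,1]$, and \eqref{decay} outside $W$.

Finally, $|Z|$ has period one in $x$. On $[0,1)$, $Z$ is a polynomial in $x$ of degree at most $p$ whose $p$th derivative is $(1-e^{-\imath\theta})^p$. So the coefficient of $x^{2p}$ in \eqref{V} is positive.
\end{proof}

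We next recall the classical kernels. Let $z_1,\dots,z_m$ be the roots of $(-1)^mz^{2m}+1=0$ with positive real part. The function $H(x)=(2m)^{-1}\sum_jz_je^{-z_j|x|}$ has Fourier transform $1/(1+\xi^{2m})$, so its moments of orders $1,\dots,2m-1$ vanish. Put $\kappa=\int H^2$. Let $H^+$ be the symmetric kernel on $[0,\infty)^2$ determined by
\[
\int_0^\infty\{H^+(x,y)v(y)+\partial_y^mH^+(x,y)\,v^{(m)}(y)\}\,dy=v(x)
\]
for all $v$ in the Sobolev space of order $m$; here $\partial_y$ is the ordinary derivative. The natural boundary conditions, on the derivatives of orders $m,\dots,2m-1$ at $y=0$, form a Vandermonde system. Solving it gives
\begin{equation}\label{Hplus}
H^+(x,y)=H(x-y)+\sum_{j,l=1}^mc_{jl}e^{-z_jx-z_ly}
\end{equation}
with constants $c_{jl}$. Let $h_t=\{\alpha/\rho(t)\}^{1/(2m)}$ be the local bandwidth of Silverman (1984). For $t\le1/2$ define
\[
H_t(s)=\frac1{\rho(t)h_t}H^+\Big(\frac t{h_t},\frac s{h_t}\Big).
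\]
For $t>1/2$, replace the arguments $t,s$ of $H^+$ by $1-t,1-s$.

\begin{prop}\label{prop:ode}
If $Kh\ge1$, then for all $s,t\in[0,1]$,
\[
|G_t(s)-H_t(s)|\le C\{(Kh)^{-1}+e^{-c/h}\}\,h^{-1}e^{-c|t-s|/h}.
\]
\end{prop}

\begin{proof}
By reflection and \eqref{window} it suffices to work on $[0,\infty)$ with a fixed constant density $\rho_0$. Rescale so that $h=b=1$; the mesh becomes $\delta=1/(Kh)\le1$. Let $u$ be the spline kernel at $t$, and let $\Lambda$ be the Green's function at $s$ of the form $\rho_0\int vw+\int v^{(m)}w^{(m)}$. Both kernels are symmetric, so we may assume $t\ge s$. We must show $|u(s)-\Lambda(t)|\le C\delta e^{-c(t-s)}$.

First,
\begin{equation}\label{du}
|u_k|+|\partial u_k|\le Ce^{-c_1|k\delta-t|}
\end{equation}
for some $c_1>0$. This follows from \eqref{decay} and Lemma~\ref{lem:loc}(i), except for the bound on $\partial u_k$ when $m=1$. In that case, test \eqref{ker} with $v=\sum_{j\le k}B_j$ to get $\partial u_k=\rho_0\int uv-v(t)$. Letting $k\to\infty$ gives $\rho_0\int u=1$, so also $\partial u_k=(1-v)(t)-\rho_0\int u(1-v)$. Use the first formula when $k\delta\le t$ and the second otherwise.

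As in Wang, Shen and Ruppert (2009), we associate with a spline $v$ the spline $\tilde v$ of degree $m$ that has the same coefficient sequence. On the half-line this is a bijection, and
\[
P(u,v)=\int\tilde u^{(m)}\tilde v^{(m)},\qquad
|v(x)-\tilde v(x)|\le C\delta\max_{|k\delta-x|\le C\delta}|\partial v_k| .
\]
Let $\Pi$ denote averaging over each cell, and define $v$ by
\[
\tilde v(x)=(-1)^m\int_x^\infty\frac{(y-x)^{m-1}}{(m-1)!}\,\Pi\Lambda^{(m)}(y)\,dy .
\]
The same formula without $\Pi$ gives $\Lambda$. Put $E(x)=e^{-c(x-s)}$ with $c<c_1$ small. By \eqref{Hplus}, $|\Lambda^{(i)}|\le CE$ for $i\le m$. Since $\Pi\Lambda^{(m)}-\Lambda^{(m)}$ integrates to zero over each cell, $|(\tilde v-\Lambda)^{(m-1)}|\le C\delta E$. Integrating from $+\infty$ gives $|\tilde v-\Lambda|\le C\delta E$ and $|\tilde v'|\le CE$. Hence $|v-\Lambda|\le C\delta E$.

Because $\tilde u^{(m)}$ is constant on cells,
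\[
\tilde u(s)-\rho_0\int\tilde u\Lambda=\int\tilde u^{(m)}\Lambda^{(m)}=P(u,v)=v(t)-\rho_0\int uv .
\]
Therefore
\[
u(s)-\Lambda(t)=(u-\tilde u)(s)+(v-\Lambda)(t)+\rho_0\int\{(\tilde u-u)\Lambda+u(\Lambda-v)\}.
\]
By \eqref{du}, each of the three summands is $O(\delta E(t))$.
\end{proof}

\section{Asymptotic properties of $P$-splines}\label{sec:asy}

Let $f\in C^r[0,1]$ with $r\ge m$, and put $q=\min(r,p+1)$. On the $j$th cell let $\psi(t)=\mathrm{Ber}_{p+1}(Kt-j)/(p+1)!$, where $\mathrm{Ber}_{p+1}$ is the Bernoulli polynomial. This function describes the bias of regression splines (Zhou, Shen and Wolfe, 1998). Define an approximation bias and a boundary bias by
\begin{align*}
\Psi_\nu(t)&=-\delta^{p+1}f^{(p+1)}(t)\Big\{\psi(t)-\int G_t\psi\,d\nu\Big\}
\qquad(\Psi_\nu=0\text{ if }r\le p),\\
\Gamma(t)&=-\alpha f^{(m)}(t)\,\delta\sum_k\partial^mG_{t,k}
=\alpha f^{(m)}(t)\big(\partial^{m-1}G_{t,-p}-\partial^{m-1}G_{t,K-m}\big),
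\end{align*}
where $G_{t,k}$ are the coefficients of $G_t$. By \eqref{decay} and Lemma~\ref{lem:loc}(i),
\begin{equation}\label{Gam}
\Psi_\nu(t)=O(\delta^{p+1}),\qquad\Gamma(t)=O(\alpha b^{-m}e^{-c\tau/b})
\end{equation}
when all blocks are good. If $r\ge2m$, set
\[
\cB_\nu(t)=(-1)^{m-1}\frac{\alpha f^{(2m)}(t)}{\rho(t)}+\Psi_\nu(t)+\Gamma(t),
\qquad\cE(t)=\delta^q+\alpha+\alpha b^{-m}e^{-c\tau/b}.
\]
If $m\le r<2m$, set $\cB_\nu=\Psi_\nu+\Gamma$ and $\cE=\delta^q+\alpha b^{-m}$.

\begin{lemma}\label{lem:bias}
If $b\to0$ and $d(\nu)\to0$, then uniformly in $t\in[0,1]$,
\[
\int fg_t\,d\nu-f(t)=\cB_\nu(t)+o(\cE(t)).
\]
\end{lemma}

\begin{proof}
Extend $f$ to a compactly supported function in $C^r(\R)$. Choose a polynomial $\phi$ such that
\[
\int_0^1N(x-k)\phi(x)\,dx=\mathbf 1\{k=0\}\quad(-p\le k\le0),\qquad
\int_0^1\mathrm{Ber}_{p+1}\,\phi=0 .
\]
This is possible because these $p+2$ functions are linearly independent on $[0,1]$. Note that $\int_0^1\phi=1$. Let $f^*$ be the spline with coefficients $f_k^*=\int_0^1f(\delta(k+x))\phi(x)\,dx$, $k\in\mathbb Z$.

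The map $f\mapsto f^*$ is local, is bounded in the supremum norm, reproduces splines and annihilates $\psi$. Also $s\mapsto(s-t)^{p+1}/(p+1)!-\delta^{p+1}\psi(s)$ is a spline of degree $p$, since the leading coefficients cancel on each cell and $\psi\in C^{p-1}$ for $p\ge1$. Taylor's formula gives, uniformly,
\begin{equation}\label{qi}
f-f^*=\delta^{p+1}f^{(p+1)}\psi+o(\delta^q),\qquad
\partial^if_k^*=f^{(i)}(k\delta)+o(1)\quad(i\le r),
\end{equation}
where the term in $\psi$ is omitted if $r\le p$.

Write $g=g_t$. Taking $v=f^*$ in \eqref{ker} yields
\[
\int fg\,d\nu-f(t)=(f^*-f)(t)+\int(f-f^*)g\,d\nu-\alpha P(f^*,g).
\]
By \eqref{qi}, \eqref{decay} and Lemma~\ref{lem:comp}, the first two summands add up to $\Psi_\nu(t)+o(\delta^q)$.

Suppose $r<2m$. The sum $\delta\sum|\partial^mg_k|$ over a block $J$ is at most $Cb^{-m}e^{-c\dist(t,J)/b}$. So replacing $\partial^mf_k^*$ by $f^{(m)}(t)$ in $P(f^*,g)$ costs $o(b^{-m})$. By Lemma~\ref{lem:comp}, so does replacing $g$ by $G_t$. This gives $-\alpha P(f^*,g)=\Gamma(t)+o(\alpha b^{-m})$.

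Suppose $r\ge2m$. Summing by parts $m$ times,
\[
P(f^*,g)=\sum_{i=0}^{m-1}(-1)^i\Big[\partial^{m+i}f^*_{k-1-i}\;\partial^{m-1-i}g_k\Big]_{k=-p}^{k=K-m}
+(-1)^m\delta\sum_{k=-p}^{K-1-m}\partial^{2m}f^*_{k-m}\,g_k .
\]
The brackets with $i\ge1$ are $O(b^{1-m}e^{-c\tau/b})$. At an endpoint $s_0\in\{0,1\}$ we have $\partial^mf^*=f^{(m)}(t)+O(\delta+|t-s_0|)$ and $|\partial^{m-1}g|\le Cb^{-m}e^{-c|t-s_0|/b}$. With Lemma~\ref{lem:comp}, this shows that $-\alpha$ times the bracket with $i=0$ is
\[
\Gamma(t)+O\{(b+\eta)\alpha b^{-m}e^{-c\tau/b}\}.
\]
In the last sum, $\partial^{2m}f^*_{k-m}$ may be replaced by $f^{(2m)}(t)$ at a cost $o(1)$. Finally,
\[
\delta\sum_{k=-p}^{K-1-m}g_k=\int_0^1g+O(e^{-c\tau/b})=\frac1{\rho(t)}+O(\eta+e^{-c\tau/b}).
\]
Collecting these estimates proves the lemma.
\end{proof}

\begin{theorem}\label{thm:rep}
Let the design be fixed, with $b\to0$ and $d(Q_n)\to0$, and let $\eta=d(Q_n)+\omega(b)$. Let $f\in C^r[0,1]$, $r\ge m$, and let the errors have bounded variances. Then, uniformly in $t\in[0,1]$,
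\begin{equation}\label{rep}
\hat f(t)=f(t)+\cB_{Q_n}(t)+o(\cE(t))+\frac1n\sum_{i=1}^nG_t(t_i)\epsilon_i+R_n(t),
\end{equation}
where $\sup_t\mathbb E R_n(t)^2\le C\eta^2/(nb)$. If the errors are uniformly sub-Gaussian, then
\[
\sup_{0\le t\le1}|R_n(t)|=O_p\Big(\eta\sqrt{\frac{\log n}{nb}}\,\Big).
\]
If $Kh\ge1$, the kernel $G_t$ in the sum in \eqref{rep} may be replaced by $H_t$, provided that $(Kh)^{-1}+e^{-c/h}$ is added to $\eta$.
\end{theorem}

\begin{proof}
By \eqref{lin} and Lemma~\ref{lem:bias}, \eqref{rep} holds with $R_n(t)=n^{-1}\sum(g_t-G_t)(t_i)\epsilon_i$. Lemma~\ref{lem:comp} bounds the sum of the squared weights by $C\eta^2/(nb)$.

For the supremum, note that $d(Q_n)\ge1/(nb)$, so $b\ge1/n$ and $\eta(nb)^{-1/2}\ge n^{-3/2}$. Let $u$ be the kernel at some point of $Q_n$, or of a constant density in the range of $\rho$. By \eqref{decay}, $\max|u_k|\le Cn$ and $\delta\sum(\partial u_k)^2\le Cn^3$. Hence
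\[
|u(t)-u(t')|\le Cn^{3/2}(|t-t'|+\delta)^{1/2},
\]
and $|u(t)-u(t')|\le CnK|t-t'|$ when $t,t'$ share a cell. The identity in the proof of Lemma~\ref{lem:comp} shows that the kernels of two constant densities $\rho_1,\rho_2$ differ by at most $Cn|\rho_1-\rho_2|$.

Split $[0,1]$ into $O(n^{13})$ sets on which $t$ varies by at most $n^{-10}$ and $\rho(t)$ by at most $n^{-3}$, each set lying in one cell if $K<n^7$. By the symmetry of the kernels, $(g_t-G_t)(s)$ varies by $O(n^{-2})$ as $t$ ranges over one set, uniformly in $s$. So $R_n$ varies on it by at most $Cn^{-3}\sum|\epsilon_i|=O_p(n^{-2})$. A union bound over one point from each set finishes the proof.

For the last assertion use Proposition~\ref{prop:ode}. On each half of $[0,1]$, $H_t(s)$ is Lipschitz in $t$ and $\rho(t)$ with a constant polynomial in $n$, so the same argument applies.
\end{proof}

\begin{remark}
Take an equispaced design, with $K$ and $1/h$ powers of $n$ and $1/h\le K\le n$. Theorem 4.1 of Wang, Shen and Ruppert (2009), for $p=m$, has the stochastic remainder $h^{-m}\{\log K/(nK)\}^{1/2}$ and a remainder of order $h^{-m}$ at the boundary. With the classical kernel $H_t$, our stochastic remainder is smaller by the factor $h^{m-1}(Kh)^{-1/2}$, and with $G_t$ it is smaller by a further factor $K/n$. The boundary remainder is replaced by the explicit term $\Gamma=O(h^m)$.
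\end{remark}

For limit laws we consider two kinds of design.
\begin{enumerate}
\item[(F)] The $t_i$ are fixed and $\sup_I|Q_n(I)-Q(I)|=O(1/n)$, as when they are quantiles of $Q$.
\item[(R)] The $t_i$ are independent with density $\rho$.
\end{enumerate}
From now on the pairs $(t_i,\epsilon_i)$ are independent, $\mathbb E(\epsilon_i\mid t_i)=0$, and $\mathbb E(\epsilon_i^2\mid t_i)=\sigma^2(t_i)$ with $\sigma$ continuous and positive. We also assume that $\mathbb E(\epsilon_i^2\mathbf 1\{|\epsilon_i|>x\}\mid t_i)\to0$ uniformly as $x\to\infty$. Put
\[
\bar f(t)=\int fg_t\,dQ_n,\qquad\sigma_n^2(t)=\frac{\sigma^2(t)\rho(t)}n\int_0^1G_t^2\asymp\frac1{nb}.
\]
Thus $\bar f(t)$ is the conditional mean of $\hat f(t)$ given the design. Write $\cB$ for $\cB_\nu$ with $d\nu=\rho(t)\,ds$. The function $\psi$ has mean zero on each cell, so by the partition of unity it is orthogonal to every $B_k$ supported in $[0,1]$. Hence
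\begin{equation}\label{psibar}
\rho(t)\int_0^1G_t\psi=O\{(Kb)^{-1}e^{-c\tau/b}\}.
\end{equation}

\begin{theorem}\label{thm:clt}
Assume (F) or (R), $f\in C^r[0,1]$ with $r\ge m$, $b\to0$ and $nb\to\infty$. For every sequence of evaluation points $t\in[0,1]$,
\[
\frac{\hat f(t)-\bar f(t)}{\sigma_n(t)}\to^dN(0,1),\qquad
\bar f(t)-f(t)=\cB(t)+o_p\{\cE(t)+\sigma_n(t)\}.
\]
In particular, if $t\in(0,1)$ is fixed and $r\ge2m$, then
\begin{align}
\bar f(t)-f(t)&=(-1)^{m-1}\frac{\alpha f^{(2m)}(t)}{\rho(t)}-\frac{f^{(p+1)}(t)\,\psi(t)}{K^{p+1}}
+o_p\{\alpha+K^{-q}+\sigma_n(t)\},\label{intbias}\\
\sigma_n^2(t)&=\{1+o(1)\}\,\frac{\sigma^2(t)K}{n\rho(t)}\,V\Big(Kt,\frac{\lambda K}{n\rho(t)}\Big),\label{intvar}
\end{align}
where the term in $\psi$ is omitted if $r\le p$.
\end{theorem}

\begin{proof}
We first claim that
\begin{equation}\label{claim}
\int(g_t-G_t)^2\,dQ_n=o_p(1/b),\qquad
\bar f(t)-f(t)=\cB(t)+o_p\{\cE(t)+(nb)^{-1/2}\}.
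\end{equation}
For (R) this is proved in Section~\ref{sec:rand}. Under (F), $d(Q_n)=O(1/(nb))$, so Lemmas~\ref{lem:comp} and~\ref{lem:bias} apply. It remains to compare $\cB_{Q_n}$ with $\cB$. We have $\int G_t\psi\{\rho-\rho(t)\}=O(\omega(b))$. The maximum and the variation of $G_t\psi$ are $O(K)$, so $\int G_t\psi\,d(Q_n-Q)=O(K/n)$. The two biases therefore differ by $o(\delta^{p+1})+O(1/n)$, which proves \eqref{claim}.

By \eqref{claim}, $\hat f(t)-\bar f(t)=n^{-1}\sum G_t(t_i)\epsilon_i+o_p(\sigma_n)$. The variance of this sum is $n^{-1}\int G_t^2\sigma^2\,dQ_n$ under (F), and $n^{-1}\int G_t^2\sigma^2\,dQ$ under (R). Both equal $\sigma_n^2\{1+o(1)\}$, by \eqref{decay} and Lemma~\ref{lem:loc}(ii). Since $|G_t|/(n\sigma_n)\le C(nb)^{-1/2}\to0$, Lindeberg's condition holds. Finally, \eqref{intbias} follows from \eqref{Gam} and \eqref{psibar}, and \eqref{intvar} follows from Proposition~\ref{prop:var}.
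\end{proof}

So the penalty bias and the approximation bias simply add, whatever the value of $Kh$, while the variance depends on $Kh$ through $V$. We can now say exactly when the knots drop out.

\begin{theorem}\label{thm:int}
Assume (F) or (R), $K\to\infty$, $nh\to\infty$ and $nh^{4m+1}=O(1)$. If \eqref{star} holds, then for every $f\in C^{2m}[0,1]$ and every $t\in(0,1)$,
\begin{equation}\label{law}
\sqrt{nh_t}\,\big\{\hat f(t)-f(t)-(-1)^{m-1}h_t^{2m}f^{(2m)}(t)\big\}
\to^dN\Big(0,\frac{\kappa\,\sigma^2(t)}{\rho(t)}\Big).
\end{equation}
Conversely, suppose that $p\ge1$ or $\liminf nh^3>0$. If \eqref{law} holds for all $t\in(0,1)$, both for $f=0$ and for $f(s)=s^{p+1}$, then \eqref{star} holds.
\end{theorem}

\begin{proof}
Under \eqref{star}, $b=h$ eventually, and Proposition~\ref{prop:ode} gives $nh_t\sigma_n^2(t)\to\kappa\sigma^2(t)/\rho(t)$. Also $\delta^{p+1}=o((nh)^{-1/2})$, $\delta^{2m}=o(\alpha)$ and $\alpha=O((nh)^{-1/2})$. So \eqref{law} follows from \eqref{intbias}.

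For the converse put $\zeta_n=\sqrt{nh}\,\delta^{p+1}$. With $f=0$, Theorem~\ref{thm:clt} and \eqref{law} force
\begin{equation}\label{varlim}
nh_t\sigma_n^2(t)\to\kappa\sigma^2(t)/\rho(t),\qquad0<t<1 .
\end{equation}
Since $nh\sigma_n^2\le Ch/b\le CKh$, we get $\liminf Kh>0$. If \eqref{star} fails, one of the following two cases occurs along a subsequence.

\emph{Case 1: $\zeta_n\to\zeta\in(0,\infty]$.} Take $f(s)=s^{p+1}$, so that we may choose $q=p+1$. Let $Y_n=\sqrt{nh_t}\{\hat f(t)-\bar f(t)\}$. By \eqref{intbias}, the left side of \eqref{law}, divided by $\zeta_n$, equals
\[
Y_n/\zeta_n-(h_t/h)^{1/2}(p+1)!\,\psi(t)+o_p(1).
\]
By \eqref{law} and \eqref{varlim} it has the same limit law as $Y_n/\zeta_n$. Hence $\psi(t)\to0$ for every $t\in(0,1)$. But $\psi$ is bounded and $\int_0^1\psi^2$ is a positive constant independent of $n$, a contradiction.

\emph{Case 2: $\zeta_n\to0$ and $Kh\to\ell\in(0,\infty)$.} Here $p\ge1$, because for $p=0$ we would have $\zeta_n=(nh^3)^{1/2}/(Kh)\not\to0$. Put $\ell_t=\ell\rho(t)^{-1/(2m)}$. By \eqref{intvar} and \eqref{varlim}, $\ell_tV(Kt,\ell_t^{2m})\to\kappa$ for every $t$. Periodicity, continuity and bounded convergence give
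\[
0=\lim\int_0^1\{\ell_tV(Kt,\ell_t^{2m})-\kappa\}^2dt
=\int_0^1\!\!\int_0^1\{\ell_tV(y,\ell_t^{2m})-\kappa\}^2\,dy\,dt .
\]
This is impossible, since $V(\cdot,\mu)$ is a polynomial of degree $2p\ge2$ on $[0,1)$.
\end{proof}

\begin{remark}
For $h\asymp n^{-1/(4m+1)}$ the extra hypothesis in the converse holds automatically, and \eqref{star} gives the first exponent in \eqref{expo}. At and below that exponent, \eqref{intbias} and \eqref{intvar} describe the limit law that replaces \eqref{law}. For $p=0$ the exponent is $2m/(4m+1)$, so when $m\ge2$ the condition $\gamma>(m+1)/(4m+1)$ of Xiao et al.\ (2012) suffices only if $p\ge1$.
\end{remark}

\begin{remark}
The extra hypothesis cannot be dropped. For $p=0$, $m=1$ and $\rho=1$ one finds $\kappa=1/4$ and $\ell V(x,\ell^2)=\ell(1+2\ell^2)(1+4\ell^2)^{-3/2}$. These agree when $\ell^2=(\sqrt5-1)/8$. If $Kh$ tends to this $\ell$ and $nh^3\to0$, then \eqref{law} holds although \eqref{star} fails.
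\end{remark}

\section{The limit law near the boundary}\label{sec:bdry}

Theorem~\ref{thm:clt} covers boundary points for every value of $Kh$. By \eqref{Gam}, the boundary bias is at most of order $h^m\min\{1,(Kh)^m\}$, and it decays exponentially outside a layer of width $b$. We now identify the knot-free limit at the left endpoint; the right endpoint is symmetric. For $x\ge0$ put
\[
\beta(x)=\int_0^\infty H^+(x,y)\frac{(y-x)^m}{m!}\,dy,\qquad
\kappa(x)=\int_0^\infty H^+(x,y)^2\,dy>0 .
\]
By \eqref{Hplus} these functions are continuous, $\beta(x)=O(e^{-cx})$, and $\kappa(x)\to\kappa$ as $x\to\infty$.

\begin{theorem}\label{thm:bdry}
Assume (F) or (R), $K\to\infty$, $nh\to\infty$ and $nh^{2m+1}=O(1)$. If \eqref{star} holds, then for every $f\in C^m[0,1]$ and $x\ge0$, at the point $t=xh_0$,
\begin{equation}\label{blaw}
\sqrt{nh_0}\,\big\{\hat f(t)-f(t)-h_0^mf^{(m)}(0)\beta(x)\big\}
\to^dN\Big(0,\frac{\kappa(x)\,\sigma^2(0)}{\rho(0)}\Big).
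\end{equation}
Conversely, suppose that $p\ge1$ or $\liminf nh^3>0$. If \eqref{blaw} holds for all $x\ge0$, both for $f=0$ and for $f(s)=s^{p+1}$, then \eqref{star} holds.
\end{theorem}

\begin{proof}
Let $w$ be the spline with coefficients $w_k=(k\delta-t)^m/m!$. Then $\partial^mw_k=1$, and
\[
|w(s)-(s-t)^m/m!|\le C\delta(|s-t|+\delta)^{m-1}.
\]
Testing the equation for $G_t$ with $w$ gives
\[
\Gamma(t)=-\alpha f^{(m)}(t)P(G_t,w)
=f^{(m)}(t)\Big\{\rho(t)\int_0^1G_t(s)\frac{(s-t)^m}{m!}\,ds+O(\delta b^{m-1})\Big\}.
\]
Under \eqref{star}, Proposition~\ref{prop:ode} and $h_t/h_0\to1$ yield
\[
\Gamma(t)=h_0^m\{f^{(m)}(0)\beta(x)+o(1)\},\qquad
nh_0\sigma_n^2(t)\to\kappa(x)\sigma^2(0)/\rho(0).
\]
Apply Theorem~\ref{thm:clt} with $r=m$. Since $\delta^{p+1}=o((nh)^{-1/2})$, $\delta^m=o(h^m)$ and $h^m=O((nh)^{-1/2})$, we obtain \eqref{blaw}.

For the converse we follow the proof of Theorem~\ref{thm:int}. Taking $f=0$ shows that $nh_0\sigma_n^2(xh_0)\to\kappa(x)\sigma^2(0)/\rho(0)$ and $\liminf Kh>0$. Thus $b\asymp h$. If \eqref{star} fails, the same two cases arise.

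In Case 1, the quantities $\Gamma(t)/h^m$, $\beta(x)$ and \eqref{psibar} are all $O(e^{-cx})$. The earlier argument now gives $\limsup_n|\psi(xh_0)|\le Ce^{-cx}$ for each $x$. The function $x\mapsto\psi(xh_0)$ has period $1/(Kh_0)$, which is at most some constant $L$. So its mean square over $[X,X+L]$ is bounded below, uniformly in $n$ and $X$. For large $X$ this contradicts Fatou's lemma.

In Case 2 we have $p\ge1$. Take $x=(j+y)/\ell_0$ with $j\in\mathbb N$ and $0<y<1$, so that $Kt\to j+y$. Proposition~\ref{prop:var} gives $\ell_0V(y,\ell_0^{2m})=\kappa(x)+O(e^{-cx})$. Letting $j\to\infty$ shows that $V(\cdot,\ell_0^{2m})$ is constant, a contradiction.
\end{proof}

\section{Extension to random designs}\label{sec:rand}

It remains to prove \eqref{claim} under (R). If $nb$ grows more slowly than $\log(1/b)$, some blocks will be bad or even empty, so Lemmas~\ref{lem:comp} and~\ref{lem:bias} do not apply to $Q_n$ directly. We show that such blocks do not affect $\hat f(t)$.

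Partition $[0,1]$ into consecutive blocks $J_j$ with $t\in J_0$, and write $d_j=d_{J_j}(Q_n)$. For each $\varepsilon>0$ and each set $S$ of $l$ indices,
\begin{equation}\label{chern}
\Pr(d_j>\varepsilon\text{ for all }j\in S)\le(C_\varepsilon e^{-c_\varepsilon nb})^l .
\end{equation}
To see this, divide each block into $L=L(\varepsilon)$ equal intervals, each of $Q$-measure at most $\varepsilon b/4$. If $d_j>\varepsilon$, then $|Q_n-Q|$ exceeds $\varepsilon b/(2L)$ on one of them. For at least $l/2$ blocks these deviations have the same sign. So there is a union $U$ of such intervals, at most one from each block, with
\[
Q(U)\le Clb,\qquad|Q_n(U)-Q(U)|\ge l\varepsilon b/(4L).
\]
There are at most $(L+1)^l$ choices of $U$, and Bernstein's inequality gives \eqref{chern}.

Let $R=\lceil nb\rceil$ and $W=\bigcup_{|j|\le R}J_j$. By \eqref{chern}, $\max_{|j|\le R}d_j\to0$ in probability. Moreover, except on an event of probability at most
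\[
2\sum_{j\ge1}2^j(Ce^{-cnb})^{j/2}\to0,
\]
for every $j$ at least half of $J_1,\dots,J_j$ are good, and likewise to the left of $J_0$. By Lemma~\ref{lem:decay}, with probability tending to one, $g_t$ exists and
\begin{equation}\label{far}
\int_{J_j}g_t^2\,dQ_n\le Cb^{-1}e^{-c|j|}\qquad\text{for all }j .
\end{equation}
On this event \eqref{lin} holds for every minimizer of \eqref{crit}, so $\hat f(t)$ is well defined even if $\hat f$ is not unique.

Let $\nu$ equal $Q_n$ on $W$ and $Q$ off $W$, and let $g_t'$ be its kernel. Then $d(\nu)\to0$ in probability, so Lemmas~\ref{lem:comp} and~\ref{lem:bias} apply to $\nu$. Lemma~\ref{lem:window} gives
\[
\int_W(g_t-g_t')^2\,dQ_n\le Cb^{-1}e^{-cR}.
\]
Off $W$ we use \eqref{far} for $g_t$, \eqref{decay} for $g_t'$ and $G_t$, and $\mathbb EQ_n(J_j)\le Cb$. Applying the Cauchy--Schwarz inequality block by block, we obtain
\[
\int(g_t-G_t)^2\,dQ_n=o_p(1/b),\qquad
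\bar f(t)-\int fg_t'\,d\nu=O_p(e^{-cR})=o_p((nb)^{-1/2}).
\]
Finally, $W$ and $G_t$ are nonrandom. Hence
\[
\int G_t\psi\,d(\nu-Q)=\int_WG_t\psi\,d(Q_n-Q)
\]
has mean zero and variance $O(1/(nb))$. Together with $\int G_t\psi\{\rho-\rho(t)\}=O(\omega(b))$, this gives $\cB_\nu(t)-\cB(t)=o_p(\delta^{p+1})$. Lemma~\ref{lem:bias} now yields \eqref{claim}, which completes the proof of Theorem~\ref{thm:clt}. \qed

\end{document}
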